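\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Cl}{\operatorname{Cl}}

\begin{document}

\title{A short proof of the order of the Erd\H{o}s--Rogers function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Morris, Sahasrabudhe and Verstra\"ete that
$$f_{s,s+1}(n) = \Theta\big( \sqrt{n \log n} \, \big)$$
for every $s \ge 2$. For the upper bound we use a variant of their construction, and obtain the main estimate in its analysis by sampling a bounded number of vertices. We also prove the lower bound, which was previously quoted from the literature, by an entropy argument.
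\end{abstract}

\maketitle

\section{Introduction}

To determine the Ramsey number $R(3,k)$ is to ask how large an independent set a triangle-free graph must contain. Erd\H{o}s and Rogers~\cite{ER} posed the corresponding question for larger cliques. Write $f_s(n) = f_{s,s+1}(n)$ for the largest integer $k$ such that every $K_{s+1}$-free graph on $n$ vertices has $k$ vertices spanning no copy of $K_s$. The theorems of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} and Kim~\cite{Kim} say that $f_2(n)$ has order $\sqrt{n \log n}$.

For $s \ge 3$, the upper bound of Erd\H{o}s and Rogers was improved by Bollob\'as and Hind~\cite{BH}, by Krivelevich~\cite{Kr}, and by Dudek and R\"odl~\cite{DR}. Wolfovitz~\cite{W} (for $s = 3$) and Dudek, Retter and R\"odl~\cite{DRR} brought it within a polylogarithmic factor of $\sqrt{n}$, and Mubayi and Verstra\"ete~\cite{MV} reduced this factor to $O(\log n)$. Morris, Sahasrabudhe and Verstra\"ete~\cite{MSV} then found the order of $f_s(n)$. Our aim is to give a simpler proof of their theorem, in the following form.

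\begin{theorem}\label{thm:main}
There are absolute constants $c,C > 0$ such that
$$c \sqrt{n \log n} \le f_s(n) \le C (s \log s)^2 \sqrt{n \log n}$$
for all $s \ge 2$ and $n \ge s^C$. In particular, $f_s(n) = \Theta\big( \sqrt{n \log n} \, \big)$ for every fixed $s \ge 2$.
\end{theorem}

The factor $(s \log s)^2$ replaces the factor $s^3$ proved in~\cite{MSV}, where a further improvement to $s^{3/2} \sqrt{\log s}$ is sketched. The only tools we quote are Chernoff's and Jensen's inequalities, Tur\'an's theorem, and the basic properties of entropy.

\subsection{The upper bound}

Our construction is a variant of the one in~\cite{MSV}, which overlays two blow-ups of a random union of complete $s$-partite graphs. Random unions of this kind were used by Gowers and Janzer~\cite{GJ}. The idea of overlaying two blow-ups is due to Hefty, Horn, King and Pfender~\cite{HHKP}, building on~\cite{AR,CJMS}. From~\cite{MSV} we also take the overall plan: a large set projects well onto one of the two blow-ups, and few of its pairs are `closed' by short paths.

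The bound on closed pairs is the hard part of~\cite{MSV}. It is obtained there from five pseudorandomness lemmas and a dyadic decomposition of intersection sizes. Even the recent short proof of the case $s = 2$, by Harris, Hefty, Horn, King and Pfender~\cite{short}, treats three ranges of intersection sizes by three different arguments.

Our main observation is that intersection sizes need not be considered at all. If a set has many closed pairs, then a random sample of \emph{constant} size from it already contains a configuration that a first moment calculation rules out. This is an application of the sampling technique of Clarkson and Shor~\cite{CS} from computational geometry. We also replace the two deletion steps of~\cite{MSV} by a single rule, and their exposure in random order by Tur\'an's theorem.

\subsection{The lower bound}

In~\cite{MSV} the lower bound is quoted from a theorem of Joret, Micek, Reed and Smid~\cite{JMRS} on clique colourings.\footnote{We avoid this theorem because we could not verify its proof. In the arXiv version of~\cite{JMRS}, the recolouring procedure appears to produce only colourings in which every monochromatic component lies in a closed neighbourhood. In the Cartesian product of two copies of $K_a$, which has degree $2a-2$, each class of such a colouring has at most $2a$ vertices, so $a/2$ colours are needed rather than $O(a/\log a)$. We know of no counterexample to the statement of the theorem.} For fixed $s$ it also follows at once from the conjecture of Ajtai, Erd\H{o}s, Koml\'os and Szemer\'edi~\cite{AEKS} on independent sets in $K_{s+1}$-free graphs, which was recently proved in a preprint of OpenAI~\cite{OAI}. A reader content to quote the lower bound may skip Section~\ref{sec:lower}.

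To keep the paper self-contained, we prove there the maximum degree form of that conjecture. We follow the strategy of~\cite{OAI}, but replace its longest part, an iterated vertex-splitting argument, by one entropy inequality for a walk of length three.

We define the graph for the upper bound in Section~\ref{sec:construction}, and reduce its analysis to two lemmas in Section~\ref{sec:lemmas}. These are proved in Sections~\ref{sec:prob} and~\ref{sec:closed}. Section~\ref{sec:lower} contains the lower bound, and Section~\ref{sec:H} extends the upper bound from $K_s$ to other graphs.

\section{The construction}\label{sec:construction}

Let $s \ge 2$ and $n \ge s^C$, and set
$$\lambda = 12 \log s, \qquad t = \big\lceil 2^{17} s^2 \lambda^2 \big\rceil, \qquad k = \big\lceil t \sqrt{n \log n} \, \big\rceil,$$
$$m = k \lceil \log_2 n \rceil, \qquad q = \lceil n^{7/8} \rceil \qquad \text{and} \qquad p = \lambda / k.$$
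Logarithms are natural unless a base is shown. By taking $C$ large, we may assume that $n$ is large, that $t \le n^{1/200}$, and that $m \le 2k \log n$. Our asymptotic estimates are uniform in $s$.

\begin{definition}
A \emph{random block system} on $[n]$ consists of a uniformly random map $\pi \colon [n] \to [q]$ and, independently, $m$ random subsets $L_1,\ldots,L_m$ of $[q]$, each divided into $s$ parts. Independently for each $x \in [q]$ and $i \in [m]$, we put $x$ into each given part of $L_i$ with probability $p$, and leave it out of $L_i$ with probability $1 - sp$.

We call the elements of $[q]$ \emph{points}, the sets $L_i$ \emph{lines}, and the sets $B_i = \pi^{-1}(L_i)$ \emph{blocks}. Each block inherits a division into $s$ parts from its line.
\end{definition}

Take two independent random block systems, one red and one blue, and let $\cB$ be the family of all $2m$ blocks. Lines and blocks are distinguished by their colour and index, even if they coincide as sets.

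For $\cF \subset \cB$, let $\Cl(\cF)$ be the set of pairs $uv$ of distinct vertices such that
$$u \in B, \qquad v \in B' \qquad \text{and} \qquad B \cap B' \ne \emptyset$$
for some $B,B' \in \cF$ of the same colour. We allow $B = B'$. The pairs in $\Cl(\cB)$ are called \emph{closed}.

\begin{definition}
A block $B$ \emph{owns} the pair $uv$ if $u$ and $v$ lie in different parts of $B$, and $uv \notin \Cl(\cB \setminus \{B\})$. The graph $G$ has vertex set $[n]$, and its edges are the pairs that are owned by some block.
\end{definition}

\begin{lemma}\label{lem:free}
The graph $G$ contains no copy of $K_{s+1}$.
\end{lemma}

\begin{proof}
The owner of an edge is the only block containing both of its ends. Consider a triangle in $G$. If its edges had three different owners, then two of these would have the same colour, and they would close the third edge, which is impossible. So two of its edges have the same owner. This block contains all three vertices, and therefore owns the third edge too.

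It follows that all edges of a clique have the same owner. The vertices of the clique lie in different parts of this block, so there are at most $s$ of them.
\end{proof}

\section{Two lemmas that imply the upper bound}\label{sec:lemmas}

We will show that, with high probability, every set of $4k$ vertices of $G$ contains a copy of $K_s$. Say that a set of vertices is \emph{spread} if at least one of the two maps $\pi$ is injective on it. We begin with the analogue of an observation from~\cite{MSV}.

\begin{observation}\label{obs:spread}
With high probability, every set of $4k$ vertices has a spread subset of size $k$.
\end{observation}

\begin{proof}
If a set has no such subset, then each of the two maps sends it into some set of $k$ points. The expected number of $4k$-sets for which this happens is at most
$$\binom{n}{4k} \binom{q}{k}^2 \bigg( \frac{k}{q} \bigg)^{8k} \le \bigg( \frac{e^2 k^2 n^4}{q^6} \bigg)^k = o(1),$$
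since $k^2 \le n^{9/8}$ and $q^6 \ge n^{21/4}$.
\end{proof}

Set $\beta = 2^6/t$, and call a $k$-set \emph{open} if it contains at most $\beta k^2$ closed pairs. Our first lemma says that a set which is spread and open is very likely to contain a copy of $K_s$.

\begin{lemma}\label{lem:prob}
Fix the two maps $\pi$, and let $S$ be a spread $k$-set. Then
$$\Pr\big( S \text{ is open and } G[S] \text{ is $K_s$-free} \big) \le 2^{-m}.$$
\end{lemma}

The second is the main estimate.

\begin{lemma}\label{lem:closed}
With high probability, every $k$-set is open.
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}, assuming Lemmas~\ref{lem:prob} and~\ref{lem:closed}]
By Lemma~\ref{lem:prob}, the probability that some $k$-set is spread, open and $K_s$-free is at most $\binom{n}{k} 2^{-m} \le 1/k! = o(1)$. By Observation~\ref{obs:spread} and Lemma~\ref{lem:closed}, it follows that with high probability every set of $4k$ vertices contains a copy of $K_s$. Since $G$ is $K_{s+1}$-free by Lemma~\ref{lem:free}, we obtain $f_s(n) < 4k$, as required.
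\end{proof}

\section{Spread open sets contain a copy of $K_s$}\label{sec:prob}

Each block has a good chance of placing a copy of $K_s$ in $S$. These events are not independent, but when a block fails to do so, at most two other blocks are to blame.

\begin{proof}[Proof of Lemma~\ref{lem:prob}]
We may assume that the red map is injective on $S$. Let $B_1,\ldots,B_m$ be the red blocks. Say that $B_i$ \emph{fails against} a family $\cF \subset \cB$ if some part of $B_i$ is disjoint from $S$, or if $B_i \cap S$ contains a pair from $\Cl(\cF)$.

Suppose that $G[S]$ is $K_s$-free. Then each $B_i$ fails against $\cB \setminus \{B_i\}$, since otherwise one vertex of $S$ from each of its parts would form a copy of $K_s$. Hence $B_i$ fails against a family $\cF_i$ of at most two other blocks. Form a graph on $[m]$ by joining $i$ to $j$ whenever $B_j \in \cF_i$. It has at most $2m$ edges, so by Tur\'an's theorem it has an independent set $I$ with $|I| \ge m/5$. For this set,
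\begin{equation}\label{eq:fail}
\text{every $B_i$ with $i \in I$ fails against } \cB_I := \cB \setminus \{ B_j : j \in I \}.
\end{equation}

Now fix any $I \subset [m]$ with $|I| \ge m/5$, and reveal the blocks in $\cB_I$. If $S$ contains more than $\beta k^2$ pairs from $\Cl(\cB_I)$, then $S$ is not open. Otherwise, the blocks $B_i$ with $i \in I$ fail against $\cB_I$ independently. Since the vertices of $S$ are mapped to distinct points, each does so with probability at most
$$s(1-p)^k + \beta k^2 (sp)^2 \le s e^{-\lambda} + \beta s^2 \lambda^2 \le 2^{-10}.$$
Thus the probability that $S$ is open and~\eqref{eq:fail} holds is at most $2^{-2m}$. Summing over the at most $2^m$ choices of $I$ proves the lemma.
\end{proof}

\section{Every $k$-set is open}\label{sec:closed}

In this section we consider one of the two block systems. For a point $z$, let $\Gamma(z)$ be the union of the lines containing $z$. For a set $R$ of points, let $Z(R)$ be the set of points that lie on at least two lines meeting $R$. We need only the following two properties.

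\begin{lemma}\label{lem:typical}
With high probability,
\begin{itemize}
\item[$(a)$] $|\pi^{-1}(\Gamma(z))| \le k/t$ for every point $z$, and
\item[$(b)$] $|Z(R)| \le 10t$ for every set $R$ of at most $t$ points.
\end{itemize}
\end{lemma}

\begin{proof}
The number of lines through a point, the number of points on a line, and the size of a fibre of $\pi$ are binomial random variables with means $spm$, $spq$ and $n/q$. Each mean is at least $16 \log n$, so by Chernoff's inequality each variable exceeds twice its mean with probability at most $n^{-5}$. With high probability none of them does, and then
$$|\pi^{-1}(\Gamma(z))| \le 8 s^2 p^2 m n \le \frac{16 s^2 \lambda^2 n \log n}{k} \le \frac{k}{t}$$
for every $z$, which proves $(a)$. Moreover, every set of $t$ points then meets at most $d = 2tspm$ lines.

For $(b)$, we may assume that $|R| = t$. Reveal which lines pass through the points of $R$, and suppose that there are at most $d$ of them. The points outside $R$ then belong to $Z(R)$ independently, each with probability at most
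$$\rho = (dsp)^2 \le \bigg( \frac{4 t s^2 \lambda^2 \log n}{k} \bigg)^2 \le \frac{t^2 \log n}{n}.$$
Since $q \rho \le n^{-1/9}$, the probability that at least $9t$ of them do so is at most $(q\rho)^{9t} \le n^{-t}$. There are at most $q^t = o(n^t)$ choices for $R$, so $(b)$ follows.
\end{proof}

We now sample $t$ vertices from a given $k$-set. By $(a)$, each closed pair in the sample has a good chance of having a witness that it shares with no other pair. By $(b)$, there are only $O(t)$ witnesses, whereas there are $\binom{t}{2}$ pairs.

\begin{proof}[Proof of Lemma~\ref{lem:closed}]
Fix a block system satisfying $(a)$ and $(b)$, and a $k$-set $S$. It suffices to show that the blocks of this system close at most $\beta k^2/2$ pairs in $S$.

Call two points $x,y$ \emph{collinear} if some line contains both. Call them \emph{linked} if they are not collinear, but $x,y \in \Gamma(z)$ for some point $z$. For each linked pair, fix one such $z$ as its \emph{witness}. If our blocks close $uv$, then $\pi(u)$ and $\pi(v)$ are collinear or linked.

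Let $x_1,\ldots,x_t$ be the images under $\pi$ of $t$ independent uniformly random elements of $S$, and let $R = \{x_1,\ldots,x_t\}$. By $(a)$,
\begin{equation}\label{eq:miss}
\Pr\big( x_i \in \Gamma(z) \big) \le 1/t
\end{equation}
for every point $z$. In particular, $x_1$ and $x_2$ are collinear with probability at most $1/t$. Let $\delta$ be the probability that they are linked.

Say that a pair of indices $\{i,j\}$ is \emph{private} if $x_i$ and $x_j$ are linked, and their witness $z$ satisfies $x_\ell \notin \Gamma(z)$ for all $\ell \ne i,j$. By~\eqref{eq:miss} and independence, each pair is private with probability at least $\delta (1 - 1/t)^{t-2} \ge \delta/e$.

The witness $z$ of a private pair $\{i,j\}$ belongs to $Z(R)$, because the lines joining it to $x_i$ and to $x_j$ are distinct. It also determines the pair, because $\{i,j\} = \{ \ell : x_\ell \in \Gamma(z) \}$. So by $(b)$ there are never more than $10t$ private pairs. Taking expectations gives
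$$\binom{t}{2} \frac{\delta}{e} \le 10t, \qquad \text{and hence} \qquad \delta \le \frac{55}{t}.$$
Our blocks therefore close at most $(\delta + 1/t) k^2/2 \le \beta k^2/2$ pairs in $S$.
\end{proof}

This completes the proof of the upper bound.

\section{$K_{s+1}$-free graphs have large $K_s$-free subsets}\label{sec:lower}

This section is independent of the previous ones. We will deduce the lower bound from the following theorem, which for fixed $s$ is due to~\cite{OAI}.

\begin{theorem}\label{thm:alpha}
There is an absolute constant $c_0 > 0$ such that the following holds for all $s \ge 2$ and $\Delta \ge 1$. If $G$ is a $K_{s+1}$-free graph with $n$ vertices and maximum degree at most $\Delta$, then
$$\alpha(G) \ge c_0 \cdot \frac{n \log (s\Delta)}{s\Delta}.$$
\end{theorem}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:alpha}]
Let $G$ be a $K_{s+1}$-free graph on $n$ vertices, and set $\Delta = \sqrt{n \log n}$. Neighbourhoods in $G$ are $K_s$-free, so we may assume that all degrees are at most $\Delta$. Remove a largest independent set from $G$, and repeat until $s - 1$ sets have been removed. Their union is $K_s$-free. Either it has at least $n/2 \ge \Delta/2$ vertices, or each of the sets has at least $c_0 n \log n / (4s\Delta)$ vertices, in which case the union has at least $c_0 \Delta/8$.
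\end{proof}

\subsection{Optimal weights}

Let $G$ be as in Theorem~\ref{thm:alpha}, with vertex set $V \ne \emptyset$. For $w \colon V \to [0,\infty)$ and $A \subset V$, write
$$w(A) = \sum_{v \in A} w_v \qquad \text{and} \qquad M_w(A) = \sum_{uv \in E(G[A])} w_u w_v,$$
and let $T_w$ be the sum of $w_x w_y w_z$ over the triangles $xyz$ of $G$. Define
$$\Phi(w) = \sum_{v \in V} w_v \log \frac{e}{w_v} - s M_w(V),$$
where zero weights contribute nothing. Apart from the factor $s$, this functional is taken from~\cite{OAI}, where it is credited to Davies. Lemmas~\ref{lem:triangles} and~\ref{lem:cross} below, and the way in which they are used, are also adapted from~\cite{OAI}. Our contribution is the short passage from the second of these lemmas to the first.

Since $\Phi$ is continuous and tends to $-\infty$ as $\max_v w_v \to \infty$, it has a maximum $\Phi^*(G)$. \emph{From now on, $w$ denotes a maximiser.} The function $x \log(e/x)$ has derivative $\log(1/x)$, which is infinite at $0$, so every $w_v$ is positive and
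\begin{equation}\label{eq:stationary}
\log(1/w_v) = s \cdot w(N(v)).
\end{equation}
In particular, $w_v \le 1$. It also follows from~\eqref{eq:stationary} that setting the weights on a set $B$ to zero decreases $\Phi$ by exactly
\begin{equation}\label{eq:cost}
w(B) + s M_w(B).
\end{equation}
The key fact is that $w$ gives little weight to triangles.

\begin{lemma}\label{lem:triangles}
$T_w \le e^7 M_w(V)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}, assuming Lemma~\ref{lem:triangles}]
Set $D = s\Delta$. By~\eqref{eq:stationary} we have $w_v + s \cdot w(N(v)) \ge 1$ for every $v$, and summing gives $(1 + D) w(V) \ge n$. Choose a vertex $v$ at random with probability $w_v / w(V)$. By~\eqref{eq:stationary} and Jensen's inequality,
$$\frac{2s M_w(V)}{w(V)} = s \cdot \Ex\big[ w(N(v)) \big] = \Ex\big[ \log(1/w_v) \big] \le \log \frac{n}{w(V)} \le \log(1 + D).$$
Moreover, $\Ex\big[ M_w(N(v)) \big] = 3T_w / w(V)$. By~\eqref{eq:cost}, deleting $v$ and its neighbours decreases $\Phi^*$ by at most
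$$1 + 2s \cdot w(N(v)) + s M_w(N(v)),$$
and by Lemma~\ref{lem:triangles} this has expectation at most $C_0 \log D$, for an absolute constant $C_0$. Pick a vertex for which the decrease is at most $C_0 \log D$, and repeat in the remaining graph, with new optimal weights, until no vertices are left. The chosen vertices form an independent set, so $\alpha(G) \ge \Phi^*(G) / (C_0 \log D)$.

Finally, giving every vertex the weight $(\log D)/D$ shows that
$$\Phi^*(G) \ge \frac{n \log D}{D} \bigg( 1 + \frac{\log D}{2} - \log\log D \bigg) \ge \frac{n (\log D)^2}{4D},$$
which completes the proof.
\end{proof}

\subsection{Triangles have small weight}

We use the assumption that $G$ is $K_{s+1}$-free only in the next lemma. The idea of passing repeatedly to a neighbourhood goes back to~\cite{AEKS}.

\begin{lemma}\label{lem:cross}
Let $j \ge 1$, and let $B \subset V$ satisfy $w(B) \le e^j$. Then the set $A$ of vertices $x$ with $w(N(x) \cap B) \ge 5j$ satisfies $w(A) < e^{-j}$.
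\end{lemma}

\begin{proof}
Write $b = e^j$, and suppose that $w(A) \ge 1/b$. While some $x \in A$ has $w(N(x) \cap A) > w(A)/b^2$, replace $A$ by $N(x) \cap A$. The chosen vertices, together with any vertex of the current set, form a clique, so there are at most $s - 1$ replacements. The final set $A'$ therefore satisfies
$$a := w(A') \ge b^{1-2s} \qquad \text{and} \qquad M_w(A') \le \frac{a^2}{2b^2}.$$

We change $w$ in two steps. First set the weights on $B$ to zero. By~\eqref{eq:cost}, this decreases $\Phi$ by at most $b + sb^2/2 \le sb^2$. Then add $\delta_x = b^2 w_x / a$ to the weight of each $x \in A'$, and note that $\sum_{x \in A'} \delta_x = b^2$. The new weight of $x$ is at most $(1 + b^2/a) w_x \le b^{3s} w_x$. By concavity and~\eqref{eq:stationary}, the second step increases $\Phi$ by at least
$$\sum_{x \in A'} \delta_x \bigg( \log \frac{1}{b^{3s} w_x} - s \cdot w\big( N(x) \setminus B \big) \bigg) - \frac{s b^4}{a^2} M_w(A') \ge s b^2 \bigg( 5j - 3j - \frac{1}{2} \bigg) > s b^2.$$
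This contradicts the maximality of $w$.
\end{proof}

We next restate this in terms of entropy. For a random vertex $Y$ and a random variable $X$ with finite range, define
$$h(Y \mid X) = \Ex\bigg[ \log \frac{w_Y}{\Pr(Y \mid X)} \bigg] = H(Y \mid X) + \Ex\big[ \log w_Y \big],$$
where $H$ is Shannon entropy, and write $h(Y)$ when $X$ is constant. Further conditioning cannot increase $h$, and $h(Y \mid X) - h(Y \mid X,U)$ is the conditional mutual information $I(U;Y \mid X)$.

\begin{lemma}\label{lem:entropy}
Let $X$ and $Y$ be random vertices that are always adjacent in $G$. If $\Pr(X = v) \le w_v$ and $\Pr(Y = v) \le w_v$ for every $v \in V$, then
$$h(Y \mid X) \le \frac{h(Y)}{4} + 5.$$
\end{lemma}

\begin{proof}
Let $g(y) = \Pr(Y = y)/w_y \le 1$, and let $B_j = \{ y : g(y) \ge e^{-j} \}$ for each integer $j \ge 1$. Then $w(B_j) \le e^j$, so Lemma~\ref{lem:cross} and our assumption on $X$ give
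$$\Ex\big[ w(N(X) \cap B_j) \big] \le 5j + e^{-j} w(B_j) \le 6j.$$
If $g(y) > 0$, then $g(y) \le e^{-(j-1)}$ for the least $j$ with $y \in B_j$. Hence, by Jensen's inequality,
\begin{align*}
h(Y \mid X) - \frac{h(Y)}{4} = \Ex\bigg[ \log \frac{w_Y \, g(Y)^{1/4}}{\Pr(Y \mid X)} \bigg] & \le \log \Ex\bigg[ \sum_{y \in N(X)} w_y \, g(y)^{1/4} \bigg] \\
& \le \log \sum_{j \ge 1} 6j e^{-(j-1)/4} < 5. \qedhere
\end{align*}
\end{proof}

As in~\cite{OAI}, we now run a random walk inside a neighbourhood. The new point is that two triangles on a common edge can be viewed as a walk in the neighbourhood of either end of that edge.

\begin{proof}[Proof of Lemma~\ref{lem:triangles}]
For an edge $xy$ of a subgraph $G' \subset G$, let $c(x,y)$ be the weight of the common neighbourhood of $x$ and $y$ in $G'$. Deleting $xy$ from $G'$ destroys triangles of total weight $w_x w_y c(x,y)$. By deleting edges one at a time, it therefore suffices to show that every subgraph $G'$ with at least one edge has an edge with $c(x,y) \le e^7$. Suppose that $G'$ has no such edge.

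Choose an ordered triangle $(U,Z_0,Z_1)$ of $G'$ with probability proportional to the product of its weights. Then, for $i = 1,2$, choose $Z_{i+1}$ from the common neighbourhood of $U$ and $Z_i$ in $G'$, with probability proportional to its weight. Thus, when $uxy$ and $uyz$ are triangles of $G'$,
$$\Pr\big( (U,Z_0,Z_1,Z_2) = (u,x,y,z) \big) \quad \text{is proportional to} \quad \frac{w_u w_x w_y w_z}{c(u,y)}.$$
Summing over $x$ shows that $(U,Z_1,Z_2)$ has the same distribution as $(U,Z_0,Z_1)$, and hence $(U,Z_1,Z_2,Z_3)$ has the same distribution as $(U,Z_0,Z_1,Z_2)$. Set
$$h_1 = h(Z_2 \mid U,Z_1) \qquad \text{and} \qquad h_2 = h(Z_2 \mid U,Z_0).$$
Given $U$, the vertices $Z_i$ form a Markov chain, so
\begin{equation}\label{eq:large}
h_2 \ge h(Z_2 \mid U,Z_0,Z_1) = h_1 = \Ex\big[ \log c(U,Z_1) \big] > 7.
\end{equation}

The distribution displayed above is symmetric in $u$ and $y$. It follows that
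$$h(Z_3 \mid Z_1,Z_2) = h(Z_2 \mid Z_0,Z_1) = h(Z_2 \mid Z_0,U) = h_2.$$
By the chain rule and the Markov property, we deduce that
\begin{align*}
I(U;Z_3 \mid Z_0,Z_1) & \le I(U;Z_2 \mid Z_0,Z_1) + I(U;Z_3 \mid Z_0,Z_1,Z_2) \\
& \le \big( h(Z_2 \mid Z_0,Z_1) - h_1 \big) + \big( h(Z_3 \mid Z_1,Z_2) - h_1 \big) = 2(h_2 - h_1).
\end{align*}
Since $h(Z_3 \mid U,Z_0,Z_1) = h(Z_3 \mid U,Z_1) = h_2$, this gives $h(Z_3 \mid Z_0,Z_1) \le 3h_2 - 2h_1$.

Finally, condition on $(Z_0,Z_1)$. The vertices $U$ and $Z_3$ are adjacent, and each of them equals a given vertex $v$ with probability at most $w_v$, because $c(x,y) \ge 1$ for every edge of $G'$. Applying Lemma~\ref{lem:entropy} and averaging over $(Z_0,Z_1)$, we obtain
$$h_2 \le \frac{3h_2 - 2h_1}{4} + 5.$$
Thus $h_2 + 2h_1 \le 20$, which contradicts~\eqref{eq:large}.
\end{proof}

This completes the proof of Theorem~\ref{thm:alpha}, and hence of Theorem~\ref{thm:main}.

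\section{Replacing $K_s$ by other graphs}\label{sec:H}

As in~\cite{MSV}, the proof of the upper bound applies to any graph $H$ in place of $K_s$. In particular, we recover the second theorem of that paper.

\begin{theorem}
Let $H$ be a $K_r$-free graph with $s \ge 2$ vertices, and let $n \ge s^C$. There is a $K_r$-free graph on $n$ vertices in which every set of at least $C (s \log s)^2 \sqrt{n \log n}$ vertices contains a copy of $H$.
\end{theorem}

\begin{proof}
Label the $s$ parts of each block with the vertices of $H$. Keep an edge of $G$ only if its ends lie in parts of its owner whose labels are adjacent in $H$. All edges of a clique have the same owner, so the resulting graph is $K_r$-free. In the proof of Lemma~\ref{lem:prob}, a block that does not fail against the other blocks now places a copy of $H$ in $S$. The rest of the argument is unchanged.
\end{proof}

\end{document}
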